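\documentclass[10pt]{amsart}

\usepackage{geometry,enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\mathrm{red}}

\title[A Short Proof of Dual Attainment]{A Short Proof of Dual Attainment for Stochastic Transport with Submartingale Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the problem of stopping a symmetric Feller process at a prescribed distribution so as to minimize the expectation of a submartingale cost. For absorbed processes, Ghoussoub, Kim and Palmer gave conditions under which the dual problem has a bounded lower semicontinuous maximizer of finite energy. We give a short proof of their theorem. The end potential is normalized by comparing two arbitrary stopping times with their minimum, and then by an iteration of the transition semigroup. The argument uses no optimal or randomized stopping times, no viscosity test functions and no obstacle problem.
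\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $(X_t)_t$ be a Markov process with initial law $\mu$, let $(S_t)_t$ be a cost process, and let $\nu$ be a second law on the state space. The {\it optimal Skorokhod embedding problem} asks for the least value of $\E[S_\tau]$ among the possibly randomized stopping times for which $X_\tau$ has law $\nu$. Rost \cite{Rost} characterized the existence of such times by the balayage order $\mu\prec\nu$, and the history of the subject is told in \cite{Obloj}. The problem has a dual, studied for Brownian motion by Beiglb\"ock, Cox and Huesmann \cite{BCH}, which amounts to maximizing
\begin{align}\label{eqn:intro}
 U(\psi)=\int\psi\,d\nu-\sup_\tau\E\big[\psi(X_\tau)-S_\tau\big]
\end{align}
over end potentials $\psi$.

A maximizer need not exist; see \cite{BJ}. In dimension one, existence is recovered by relaxing the dual problem \cite{BNT,BNS} or by convexity conditions on the cost \cite{BLO}. Ghoussoub, Kim and Palmer treated Brownian motion in any dimension, for Lagrangian costs in \cite{GKPS} and for costs $c(X_0,X_t)$ in \cite{GKP-Monge}. Dual maximizers for stable processes are used in \cite[Appendix C]{CKKN}. Our subject is the main theorem of \cite{GKP}, which is Theorem 5.7 there. (We follow the numbering of the arXiv version of March 2020.) Its principal hypotheses are these:
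\begin{itemize}
 \item $X$ is an absorbed symmetric Feller process, with generator $\Delta$, whose Dirichlet space $\cH$ satisfies a Poincar\'e inequality and a regularity condition on supersolutions;
 \item $\mu$ has finite energy and $\mu\prec\nu$;
 \item both $S_t$ and $Dt-S_t$ are submartingales, for some constant $D\geq0$.
\end{itemize}
The conclusion is that $U$ is maximized by a bounded lower semicontinuous $\psi\in\cH$ with $\psi\leq0$ and $\Delta\psi\leq D$. We prove this as Theorem \ref{thm:main}.

The proof in \cite{GKP} is the only one we know in this generality. We keep its plan, which comes from \cite{GKPS,GKP-Monge}: subtract from $\psi$ its r\'eduite, raise the result until $\Delta\psi\leq D$, and take a weak limit in $\cH$. Each of the three steps can be done by more elementary means.
\begin{enumerate}[label=\roman*.]
 \item In \cite[Lemma 3.2, Proposition 3.3]{GKP}, the subtraction is justified by an identity between Snell envelopes. This needs optimal randomized stopping times, the optimality of the hitting time of a contact set, and a mean value property. We replace all of this by the observation that $Y_\sigma+Y_\tau\leq Y_{\sigma\wedge\tau}$ for a nonpositive process $Y$ and {\it arbitrary} times $\sigma,\tau$ (Lemma \ref{lem:exchange}).
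 \item In \cite[Lemma 2.5, Proposition 5.6]{GKP}, the potential is raised to the largest one compatible with the path-dependent Snell envelope. That function is shown to be a viscosity supersolution, and is placed in $\cH$ by the regularity hypothesis. We only iterate $f\mapsto\max\{f,P_tf-Dt\}$, where $P_t$ is the transition semigroup (Lemma \ref{lem:envelope}). The limit satisfies $P_t\psi\leq\psi+Dt$, and multiplying this by $-\psi$ gives the energy bound.
 \item In \cite[Proposition 5.5]{GKP}, the passage to the limit rests on identifying the r\'eduite with the solution of a variational obstacle problem. We compare occupation measures instead (Lemma \ref{lem:representation}). This applies directly to discontinuous potentials, which matters because $\nu$ may be singular.
\end{enumerate}

The devices themselves are classical. Taking the minimum of two competitors is the usual lattice argument of optimization \cite{Topkis}. The iteration is the standard construction of least excessive majorants \cite{Shiryaev}, and the comparison of the energies of two ordered potentials is as in \cite[\S 2.3]{FOT}. We prove what we need of each, and use no result of \cite{GKPS,GKP-Monge,GKP}.

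In \S\ref{sec:dual} we fix the setting and recall why the dual problem takes the form \eqref{eqn:intro}. The proof occupies \S\ref{sec:pointwise} and \S\ref{sec:attainment}. Appendix \ref{sec:recurrent}, which is independent of the rest, explains why we keep to absorbed processes.

\section{The Dual Problem}\label{sec:dual}

\subsection{Notation and definitions}
The setting is that of \cite{GKP}, and we keep the labels of its hypotheses. The state space is $O_\C=O\cup\{\C\}$, where $O$ is a complete metric space and $\C$ is an isolated cemetery point. Functions given on $O$ are extended by $0$ at $\C$. We write $C_b$ and $LSC_b$ for the bounded continuous and the bounded lower semicontinuous functions, and $\rho(f)=\int_{O_\C}f\,d\rho$. Each function in $LSC_b$ is the limit of an increasing sequence in $C_b$.

The process $X$ is c\`adl\`ag and adapted on a filtered probability space $(\Omega,\mathbb{F},\PP^\mu)$ satisfying the usual conditions, and $\E$ denotes expectation under $\PP^\mu$. It starts from a law $\mu$ on $O$ and is absorbed in $\C$ at an integrable time $\tau_\C$. The target $\nu$ is a law on $O_\C$. Let $\cS$ be the set of finite stopping times. An optional process $Y$ is of {\it class (D)} if $\{Y_\tau;\ \tau\in\cS\}$ is uniformly integrable, and we then put
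$$
 v(Y):=\sup_{\tau\in\cS}\E[Y_\tau].
$$
As in \cite{GKP}, the cost may be taken to be optional, and we assume:
\begin{itemize}[leftmargin=3.5em]
 \item[\bf(A1)] $S$ is of class (D) and is constant from time $\tau_\C$ on.
\end{itemize}
We shall not need the semicontinuity hypothesis (A0) of \cite{GKP}, nor the assumption made there that $X$ reaches every open set.

\subsection{Dual formulation}
Let $\mathcal{A}_S$ be the set of pairs $(\psi,M)$, where $\psi\in C_b(O_\C)$ and $M$ is a martingale of class (D), such that $M_\sigma\geq\psi(X_\sigma)-S_\sigma$ almost surely for each $\sigma\in\cS$. The martingale property is required at stopping times, so that $\E[M_\sigma]=\E[M_0]$. The dual value is
$$
 \mathcal{D}_S(\mu,\nu):=\sup_{(\psi,M)\in\mathcal{A}_S}\big\{\nu(\psi)-\E[M_0]\big\}.
$$

To eliminate $M$ we quote the basic theorem on Snell envelopes, due to Mertens \cite{Mertens}; see also \cite[Appendix I]{DM} and \cite[Chapter 2]{ElKaroui}. {\it If $Y$ is optional, of class (D) and constant from $\tau_\C$ on, then its Snell envelope $G$ satisfies $\E[G_0]=v(Y)$, and there is a c\`adl\`ag uniformly integrable martingale $M\geq Y$ with $M_0=G_0$.} (This is usually stated for $Y\geq0$. In general, first add to $Y$ a martingale that dominates $|Y|$.)

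For $\psi\in LSC_b(O_\C)$ let $G^\psi$ be the Snell envelope of $\psi(X)-S$, and set
\begin{align}\label{eqn:U}
 U(\psi):=\nu(\psi)-\E\big[G_0^\psi\big]=\nu(\psi)-v\big(\psi(X)-S\big).
\end{align}
Then
\begin{align}\label{eqn:reduction}
 \mathcal{D}_S(\mu,\nu)=\sup_{\psi\in C_b(O_\C)}U(\psi)=\sup_{\psi\in LSC_b(O_\C)}U(\psi).
\end{align}
Indeed, every $(\psi,M)\in\mathcal{A}_S$ has $\E[M_0]\geq v(\psi(X)-S)$, and the quoted theorem provides an $M$ with equality. For the second identity, if $\psi_n\in C_b$ increases to $\psi$, then $U(\psi_n)\geq U(\psi)-\nu(\psi-\psi_n)\to U(\psi)$. Snell envelopes play no further part.

\section{Pointwise Normalization}\label{sec:pointwise}

Write $P_tf(x)=\E^x[f(X_t)]$, and let $f^{\re}(x)=\sup_\sigma\E^x[f(X_\sigma)]$ be the r\'eduite of $f$, the supremum being over finite stopping times. This section uses the following hypotheses.
\begin{itemize}[leftmargin=3.5em]
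 \item[\bf(B0)] $X$ is a time-homogeneous Feller process, and $f^{\re}\in C_b(O_\C)$ for every $f\in C_b(O_\C)$.
 \item[\bf(B1)] $S$ is a submartingale with $S_0=0$.
 \item[\bf(C2)] For some $D\geq0$, we have $\E[S_{\tau'}-S_\tau]\leq D\,\E[\tau'-\tau]$ whenever $\tau\leq\tau'$ in $\cS$.
\end{itemize}
Both (B1) and (C2) are understood at stopping times, which is how they are used in \cite[Propositions 3.3 and 5.6]{GKP}. For right-continuous $S$ this follows from the versions at fixed times by optional sampling. From the Feller property we need only that $X$ is strong Markov and that $P_t$ preserves $C_b$, and hence $LSC_b$.

For $c\geq0$, call $f\in LSC_b(O_\C)$ {\it $c$-supermedian} if
$$
 P_tf\leq f+ct\quad\hbox{on $O_\C$, for all $t>0$},
$$
and {\it supermedian} if this holds with $c=0$. The order $\mu\prec\rho$ means that $\rho(f)\leq\mu(f)$ for all supermedian $f$. By Fatou's lemma and the right-continuity of the paths, under any initial law,
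\begin{align}\label{eqn:Fatou}
 \E[f(X_\sigma)]\leq\liminf_{n\to\infty}\E[f(X_{\sigma_n})]\qquad\hbox{if $f\in LSC_b$ and $\sigma_n\downarrow\sigma$.}
\end{align}
If $f$ is supermedian, discrete optional sampling at the dyadic upper approximations of $\sigma\in\cS$ therefore gives $\E[f(X_\sigma)]\leq\E[f(X_0)]$. Thus $f$ is supermedian exactly when $f=f^{\re}$, which is the definition in \cite{GKP}, and
\begin{align}\label{eqn:stopped}
 \mu\prec{\rm Law}(X_\sigma)\qquad\hbox{for all $\sigma\in\cS$.}
\end{align}

The first lemma yields the upper bound on the potential.

\begin{lemma}\label{lem:exchange}
Let $Y,A,B$ be of class (D). If $Y\leq0$ and $A,B$ are submartingales, then
$$
 v(Y-A)+v(Y-B)\leq v(Y-A-B).
$$
\end{lemma}
\begin{proof}
For $\sigma,\tau\in\cS$ we have $Y_\sigma+Y_\tau=Y_{\sigma\wedge\tau}+Y_{\sigma\vee\tau}\leq Y_{\sigma\wedge\tau}$. Also $\E[A_\sigma]\geq\E[A_{\sigma\wedge\tau}]$ and $\E[B_\tau]\geq\E[B_{\sigma\wedge\tau}]$. Hence
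$$
 \E[(Y-A)_\sigma]+\E[(Y-B)_\tau]\leq\E[(Y-A-B)_{\sigma\wedge\tau}]\leq v(Y-A-B).
$$
Take the supremum over $\sigma$ and over $\tau$.
\end{proof}

The second yields the bound on its Laplacian. Fix a sequence $(t_n)_{n\geq0}$ of positive rationals in which every positive rational occurs infinitely often. For $f\in LSC_b(O_\C)$ and $c\geq0$, define
\begin{align}\label{eqn:iteration}
 f_0=f,\qquad f_{n+1}=\max\{f_n,\ P_{t_n}f_n-ct_n\},\qquad R_cf=\sup_nf_n.
\end{align}

\begin{lemma}\label{lem:envelope}
Assume {\normalfont(B0)}.
\begin{enumerate}[label={\normalfont(\roman*)}]
 \item The function $R_cf$ is $c$-supermedian, and $f\leq R_cf\leq\sup f$.
 \item Let $Z$ be of class (D), with $\E[Z_{\tau'}-Z_\tau]\leq c\,\E[\tau'-\tau]$ whenever $\tau\leq\tau'$ in $\cS$. Then
 $$
  v\big(R_cf(X)-Z\big)=v\big(f(X)-Z\big).
 $$
 \item $R_0f=f^{\re}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $f_n$ are lower semicontinuous and lie between $f$ and $\sup f$, so the same holds for $R_cf$. For rational $t>0$ we have $P_tf_n-ct\leq R_cf$ for infinitely many $n$, so $P_tR_cf\leq R_cf+ct$ by monotone convergence. By \eqref{eqn:Fatou} this extends to all $t>0$.

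(ii) Given $\tau\in\cS$, let $\tau'=\tau+t_n$ on the event $\{f_{n+1}(X_\tau)>f_n(X_\tau)\}$, and $\tau'=\tau$ elsewhere. Then $\tau'\in\cS$, and the strong Markov property gives
$$
 \E\big[f_{n+1}(X_\tau)-Z_\tau\big]=\E\big[f_n(X_{\tau'})-c(\tau'-\tau)-Z_\tau\big]\leq\E\big[f_n(X_{\tau'})-Z_{\tau'}\big].
$$
By induction, $\E[f_n(X_\tau)-Z_\tau]\leq v(f(X)-Z)$ for all $n$ and $\tau$. Letting $n\to\infty$ proves one inequality, and the other follows from $R_cf\geq f$.

(iii) The proof of (ii) is valid under each $\PP^x$. With $Z=0$ it gives $(R_0f)^{\re}=f^{\re}$, while $(R_0f)^{\re}=R_0f$ by (i).
\end{proof}

We can now restrict the dual problem to the following class, an analogue of the one introduced for Brownian motion in \cite[\S3]{GKP-Monge}.

\begin{definition}
Let $\cK_D$ be the set of $D$-supermedian functions $\psi\in LSC_b(O_\C)$ with $\psi\leq0$ and $\psi(\C)=0$.
\end{definition}

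\begin{proposition}\label{prop:normalization}
Assume {\normalfont(A1), (B0), (B1), (C2)} and $\mu\prec\nu$. For each $\psi\in C_b(O_\C)$, the function
$$
 \hat\psi:=R_D\big(\psi-\psi^{\re}\big)
$$
belongs to $\cK_D$ and satisfies $U(\hat\psi)\geq U(\psi)$. Consequently $\mathcal{D}_S(\mu,\nu)=\sup_{\cK_D}U$.
\end{proposition}
\begin{proof}
Let $r=\psi^{\re}=R_0\psi$. The function $\psi-r$ is bounded, continuous, nonpositive and zero at $\C$, so $\hat\psi\in\cK_D$ by Lemma \ref{lem:envelope}(i). As $r$ is continuous and supermedian, $-r(X)$ is a bounded right-continuous submartingale. Lemma \ref{lem:exchange}, with $Y=(\psi-r)(X)$, $A=S$ and $B=-r(X)$, reads
$$
 v\big((\psi-r)(X)-S\big)+v\big(\psi(X)\big)\leq v\big(\psi(X)-S\big).
$$
By Lemma \ref{lem:envelope}(ii), the first term equals $v(\hat\psi(X)-S)$ and the second equals $v(r(X))$. Moreover $v(r(X))\geq\mu(r)\geq\nu(r)$. Since $\hat\psi\geq\psi-r$, we obtain
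$$
 U(\hat\psi)\geq\nu(\psi-r)-v\big(\psi(X)-S\big)+\nu(r)=U(\psi).
$$
The last assertion follows from \eqref{eqn:reduction}.
\end{proof}

\section{Dual Attainment in the Dirichlet Space}\label{sec:attainment}

As in \cite[\S1 and \S5]{GKP}, the process is now symmetric with respect to a finite Borel measure $m$ on $O$, with Dirichlet form $(\cE,\cH)$ and generator $\Delta$. Thus $P_t$ acts on $L^2=L^2(O;m)$ as the self-adjoint semigroup $e^{t\Delta}$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2$, and let $\cH_0$ consist of the $f\in C_b(O)\cap\cH$ with $\Delta f\in C_b(O)$. For $w\in\cH$, the inequality $\Delta w\leq D$ holds {\it weakly} if $\cE(w,f)\geq-D\int_Of\,dm$ for all nonnegative $f\in\cH_0$. The maximizer is to be found in
$$
 \mathcal{B}_D:=\big\{\psi\in LSC_b(O)\cap\cH;\ \psi\leq0\hbox{ on }O,\ \Delta\psi\leq D\hbox{ weakly}\big\}.
$$
The remaining hypotheses are as follows.
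\begin{itemize}[leftmargin=3.5em]
 \item[\bf(C0)] There is $C_p>0$ with $\langle f,f\rangle\leq C_p\,\cE(f,f)$ for all $f\in\cH$. We use the Hilbert norm $\|f\|_\cH=\cE(f,f)^{1/2}$.
 \item[\bf(C1)] If $w\in\cH$ is bounded above and $\Delta w\leq D$ weakly, then $w$ has a representative in $LSC_b(O)$.
 \item[\bf(C3)] $\mu\prec\nu$, and $\mu\in\cH^*$: there is $u\in\cH$ with $\mu(f)=\cE(f,u)$ for all $f\in C_b(O)\cap\cH$.
\end{itemize}
Hypothesis (C1) of \cite{GKP} is stronger. It identifies the weak supersolutions that are bounded above with the viscosity supersolutions in $LSC_b(O)$. We have stated the only consequence that we use.

We need three standard consequences of the spectral theorem; see \cite[\S1.3]{FOT}.
\begin{itemize}
 \item The forms $\cE_t(f,g):=t^{-1}\langle f-P_tf,g\rangle$ are bounded, symmetric and positive semidefinite on $L^2$. As $t\downarrow0$, $\cE_t(f,f)$ increases, and its limit is finite exactly when $f\in\cH$. For $f,g\in\cH$ we have $\cE_t(f,g)\to\cE(f,g)$.
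 \item For $f\in L^2$, the function $N_Tf:=\int_0^TP_sf\,ds$ lies in $\cH$, and $\cE(N_Tf,g)=\langle f-P_Tf,g\rangle$ for all $g\in\cH$.
 \item Under (C0), $P_Tf\to0$ in $L^2$ as $T\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:energy}
Assume {\normalfont(C0)}, and let $w\in L^2$ satisfy
\begin{align}\label{eqn:ae}
 w\leq0\quad\hbox{and}\quad P_tw\leq w+Dt\qquad\hbox{$m$-a.e., for each $t>0$.}
\end{align}
Then $w\in\cH$, $\|w\|_\cH\leq D\sqrt{C_p\,m(O)}$, and $\Delta w\leq D$ weakly. In particular, $\cK_D\subset\mathcal{B}_D$.
\end{lemma}
\begin{proof}
By \eqref{eqn:ae}, $\cE_t(w,f)\geq-D\int_Of\,dm$ for every nonnegative $f\in L^2$. Taking $f=-w$ and letting $t\downarrow0$, we find that $w\in\cH$ and
$$
 \|w\|_\cH^2\leq D\int_O|w|\,dm\leq D\sqrt{C_p\,m(O)}\,\|w\|_\cH.
$$
Taking $f\in\cH_0$ and letting $t\downarrow0$ gives the weak inequality.
\end{proof}

The next lemma shows that integration against $\nu$, or against any stopped law, is weakly continuous on $\cK_D$.

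\begin{lemma}\label{lem:representation}
Assume {\normalfont(B0), (C0)} and {\normalfont(C3)}. If $\rho$ is a law on $O_\C$ with $\mu\prec\rho$, then there is $g\in\cH$ such that
$$
 \rho(\psi)=\cE(\psi,g)\qquad\hbox{for all $\psi\in\cK_D$.}
$$
\end{lemma}
\begin{proof}
Let $\eta(f)=\int_0^\infty\rho(P_sf)\,ds$ be the occupation measure on $O$ of the process started from $\rho$. Take a nonnegative $f\in C_b(O)$. The functions $N_Tf\in C_b(O)\cap\cH$ increase, as $T\to\infty$, to a lower semicontinuous function $Nf$ with $P_tNf\leq Nf$. Its truncations $\min\{Nf,k\}$ are supermedian, so
$$
 \eta(f)=\rho(Nf)\leq\mu(Nf)=\lim_{T\to\infty}\cE(N_Tf,u)=\lim_{T\to\infty}\langle f-P_Tf,u\rangle=\langle f,u\rangle.
$$
Hence $\eta=g\,m$ for a density $g$ with $0\leq g\leq u$. In particular $g\in L^2$, and for every bounded Borel function $f$ on $O$,
\begin{align}\label{eqn:occupation}
 \cE_t(f,g)=\frac1t\,\eta(f-P_tf)=\frac1t\int_0^t\rho(P_sf)\,ds.
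\end{align}
Thus $\cE_t(f,g)\geq0$ for bounded $f\geq0$, and by truncation for all nonnegative $f\in L^2$. Choosing $f=u-g$, we get
$$
 \cE_t(g,g)\leq\cE_t(g,g)+2\,\cE_t(u-g,g)+\cE_t(u-g,u-g)=\cE_t(u,u)\leq\cE(u,u),
$$
so $g\in\cH$. Finally, if $\psi\in\cK_D$, then \eqref{eqn:Fatou} and $P_s\psi\leq\psi+Ds$ show that $\rho(P_s\psi)\to\rho(\psi)$ as $s\downarrow0$. Take $f=\psi$ in \eqref{eqn:occupation} and let $t\downarrow0$.
\end{proof}

We are ready to prove \cite[Theorem 5.7]{GKP}.

\begin{theorem}\label{thm:main}
Assume {\normalfont(A1), (B0), (B1)} and {\normalfont(C0)--(C3)}. Then some $\psi^*\in\cK_D\subset\mathcal{B}_D$ satisfies
$$
 \int_O\psi^*(y)\,\nu(dy)-\E\big[G_0^{\psi^*}\big]=\mathcal{D}_S(\mu,\nu).
$$
\end{theorem}
\begin{proof}
By Proposition \ref{prop:normalization} there are $\psi_n\in\cK_D$ with $U(\psi_n)\to\mathcal{D}_S(\mu,\nu)$. By Lemma \ref{lem:energy} we may assume that $\psi_n$ converges weakly to some $w$ in $\cH$, and hence in $L^2$. The inequalities \eqref{eqn:ae} pass to weak limits, so $\Delta w\leq D$ weakly by the same lemma. By (C1) we may take $w\in LSC_b(O)$. Replacing $w$ by $\min\{w,0\}$, we may also take $w\leq0$ everywhere.

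Set $\psi^*=R_Dw$, which belongs to $\cK_D$ by Lemma \ref{lem:envelope}(i). Since $P_t$ respects equality $m$-a.e., \eqref{eqn:ae} shows inductively that every iterate of $w$ in \eqref{eqn:iteration} equals $w$ $m$-a.e. So $\psi^*=w$ as elements of $\cH$. Lemma \ref{lem:representation} now gives $\rho(\psi_n)\to\rho(\psi^*)$ whenever $\mu\prec\rho$. This applies to $\nu$ and, by \eqref{eqn:stopped}, to the law of $X_\tau$ for each $\tau\in\cS$. Therefore
$$
 \nu(\psi^*)-\E\big[\psi^*(X_\tau)-S_\tau\big]=\lim_{n\to\infty}\Big\{\nu(\psi_n)-\E\big[\psi_n(X_\tau)-S_\tau\big]\Big\}\geq\lim_{n\to\infty}U(\psi_n)=\mathcal{D}_S(\mu,\nu).
$$
Taking the infimum over $\tau$ gives $U(\psi^*)\geq\mathcal{D}_S(\mu,\nu)$, and \eqref{eqn:reduction} gives the reverse inequality. As $\psi^*(\C)=0$, this is the assertion.
\end{proof}

\appendix

\section{A Remark on Recurrent Processes}\label{sec:recurrent}

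Theorem A.11 of \cite{GKP} is a separate attainment statement for ergodic processes, with its own hypotheses and class of potentials. The following example shows that, as formulated in the version of March 2020, it needs an additional assumption when $O$ is not compact.

Let $O=\mathbb{N}$, let $\gamma$ be a law of full support, and let $X$ be resampled from $\gamma$ at rate one. Then $\Delta f=\gamma(f)-f$ and $\cE(f,f)={\rm Var}_\gamma(f)$. R\'eduites are constant, and both notions of supersolution reduce to the pointwise inequality. Also, $\Delta f\leq1$ and $\gamma(f)=0$ imply $f\geq-1$. Take $S_t=t$, $\mu=\gamma$ and $\nu=s\gamma$, where the density $s$ is bounded and strictly increasing. The hypotheses of that theorem then hold with $D=1$.

Given $\psi\in L^1(\gamma)$, choose $a$ so that $p=(\psi-a)^+$ has $\gamma(p)=1$. Stopping on first entering $\{\psi>a\}$ shows that $G_0^\psi\geq a+p(X_0)$. Since $\psi\leq a+p$, it follows that
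$$
 U(\psi)\leq\gamma(sp)-1<\sup s-1.
$$
On the other hand, $\psi=\mathbf{1}_{\{n\}}/\gamma(\{n\})$ satisfies $\Delta\psi\leq1$, so $G_0^\psi=\psi(X_0)$ and $U(\psi)=s(n)-1$. The dual value is therefore $\sup s-1$, and no integrable potential attains it.

\end{document}
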